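\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A Short Proof of the Sharp Bounds\\ for Completely Decomposable Jacobians over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duursma and Enjalbert showed that, among curves over $\F_2$ with completely decomposable Jacobian,
the largest number of rational points is $6$ and the largest genus is $26$.
We derive both bounds and their sharpness from one small table of power sums.
The Hecke--Ligozat decomposition of the Jacobian of $X(11)$, on which the earlier proofs depend,
is replaced by a count of the points above $j=0,1,\infty$.
We also shorten the proof of their theorem on Frobenius angles in $(\pi/m,3\pi/m)$.
\end{abstract}

\section{Introduction}

All curves in this paper are smooth, projective and absolutely irreducible. A Jacobian over a field $k$
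is \emph{completely decomposable} when some product of elliptic curves over $k$ is $k$-isogenous to it.
Over a fixed finite field this can happen only in bounded genus \cite{TV}, \cite{Serre97}, and for $\F_2$
Serre obtained $g\le 145$. Duursma and Enjalbert \cite{DE} found the exact maximum of both the
genus $g$ and the number $N$ of rational points.

\begin{description}
\item[(Theorem)] If a curve over $\F_2$ has completely decomposable Jacobian, then $N\le 6$ and
$g\le 26$. Each bound is attained.
\end{description}

In \cite{DE} the two bounds come from two cosine polynomials, chosen for use in Serre's explicit formula
\cite{Serre83}. Elkies, Howe and Ritzenthaler \cite{EHR} reprove the genus bound by solving a linear
program with five unknowns and eight constraints.

The hard part of the theorem is that genus $26$ occurs. Both papers deduce this from the decomposition
of the Jacobian of the modular curve $X(11)$ in characteristic zero, due to Hecke and Ligozat \cite{Lig}.
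They must then find the right model in characteristic two. For this, the addendum to \cite{DE} uses
Klein's model in $\mathbb{P}^4$, generators for its automorphisms, and subgroups of $PSL(2,11)$.
The argument in \cite{EHR} uses the automorphism group of the reduced curve and the classification of
its twists.

Our proof needs none of these results. We show that \emph{every} curve of genus $26$ over $\F_2$ with at
least $55$ points over $\F_4$ and at least $775$ points over $\F_{1024}$ has completely decomposable
Jacobian (Section~\ref{sec:crit}). On $X(11)$ the points above $j=0,1,\infty$ supply what is needed,
since $55+660+60=775$ (Section~\ref{sec:X11}).

For the upper bounds we use the same extension fields as \cite{DE}, and we take multiplicities of
elliptic factors as unknowns, as in \cite{EHR}. Odd degrees give two inequalities in two unknowns
(Section~\ref{sec:N}) and even degrees give three inequalities in three unknowns (Section~\ref{sec:g}).
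Substitution settles both systems, so there is no auxiliary function or dual solution to find.
It also gives more than $g\le26$: the zeta polynomial over $\F_4$ always divides that of the extremal curve.

Section~\ref{sec:angle} is independent of the theorem. It treats the other result of \cite{DE},
on Frobenius angles.

\section{Point counts and Frobenius traces}

\subsection{A table of power sums}

Let a curve of genus $g$ over $\F_2$ have Frobenius eigenvalues $\alpha_i,\bar\alpha_i$, for
$i=1,\dots,g$. By Weil's theorem $\alpha_i\bar\alpha_i=2$. We call the real numbers
$t_i=\alpha_i+\bar\alpha_i$ the \emph{traces} of the curve. The number of points over $\F_{2^n}$ is
\begin{equation}\label{eq:N}
N_n=2^n+1-\sum_{i=1}^g s_n(t_i),
\end{equation}
where the polynomial $s_n$ is defined by $s_n(\alpha+2/\alpha)=\alpha^n+(2/\alpha)^n$. Thus
$s_0=2$, $s_1=t$ and $s_{n+1}=ts_n-2s_{n-1}$. For $n\ge1$, the polynomial $s_n$ is monic of degree $n$
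and satisfies $s_n(-t)=(-1)^ns_n(t)$. The recurrence gives the following values.
\[
\begin{array}{c|rrr|rrrrr}
t & s_1 & s_3 & s_5 & s_2 & s_4 & s_6 & s_8 & s_{10}\\ \hline
0 & 0 & 0 & 0 & -4 & 8 & -16 & 32 & -64\\
1 & 1 & -5 & 11 & -3 & 1 & 9 & -31 & 57\\
2 & 2 & -4 & -8 & 0 & -8 & 0 & 32 & 0
\end{array}
\]

The trace of an elliptic curve over $\F_2$ is an integer of absolute value at most $2\sqrt2$.
All five such integers occur: take $y^2+y=x^3$, $y^2+xy=x^3+1$ and $y^2+y=x^3+x$, of traces $0,-1,-2$,
and their quadratic twists. By Tate's theorem \cite{Tate}, abelian varieties over a finite field are
isogenous if and only if their Frobenius endomorphisms have the same characteristic polynomial.
So \emph{the Jacobian is completely decomposable if and only if all $t_i$ lie in $\{0,\pm1,\pm2\}$.}

\subsection{The bound for the number of rational points}\label{sec:N}

Suppose that all traces lie in $\{0,\pm1,\pm2\}$, and let $m_t$ be the multiplicity of the trace $t$.
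Put $d=m_{-1}-m_1$ and $e=m_{-2}-m_2$. The left part of the table gives
\[
N_1=3+d+2e,\qquad N_3=9-5d-4e,\qquad N_5=33+11d-8e.
\]
The inequalities $N_1\le N_3$ and $N_1\le N_5$ read $d+e\le1$ and $e-d\le3$. Hence $e\le2$, and
\[
N_1=3+(d+e)+e\le6.
\]

To see that $6$ is attained, we verify the example given in \cite{DE},
\[
y^2+y=\frac{w}{(w+1)^3},\qquad w=x^2+x.
\]
As a function of $x$, the right side has two poles, both of order three, so $g=3$. It vanishes at
$x=0,1,\infty$ and its poles are the two elements of $\F_4\setminus\F_2$, so $N_1=6$ and $N_2=8$.
For $x\in\F_8\setminus\F_2$, the element $w$ is nonzero with $\mathrm{Tr}(w)=w+w^2+w^4=0$, so $w+1=w^3$.
The right side then equals $w^{-1}=w^2+1$. As $\mathrm{Tr}(w^2+1)=1$, there is no solution $y\in\F_8$,
and $N_3=6$. By (\ref{eq:N}), these three counts determine the first three power sums of $t_1,t_2,t_3$,
and therefore the traces themselves. The table shows that $-2,-2,1$ give the counts $6,8,6$.
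So these are the traces, and the Jacobian is completely decomposable.

\subsection{The bound for the genus}\label{sec:g}

With $m_t$ as before, put $a=m_0$, $b=m_{-1}+m_1$ and $c=m_{-2}+m_2$. The right part of the table gives
\begin{equation}\label{eq:even}
\begin{aligned}
N_2&=5+4a+3b, & N_8&=257-32a+31b-32c,\\
N_4&=17-8a-b+8c,\qquad & N_{10}&=1025+64a-57b.\\
N_6&=65+16a-9b,
\end{aligned}
\end{equation}
The inequalities $N_2\le N_4$, $N_2\le N_6$ and $N_4\le N_8$ read
\[
3a+b\le 2c+3,\qquad b\le a+5,\qquad 3a+5c\le 4b+30.
\]
Eliminating $c$ from the outer two leaves $7a\le b+25$. The middle one now gives $7a\le a+30$, so that
$a\le5$ and $b\le10$. Finally $5c\le 4(a+5)+30-3a=a+50\le55$. Therefore
\[
g=a+b+c\le 5+10+11=26.
\]
Since $a$, $b$ and $c$ were bounded separately, the numerator of the zeta function over $\F_4$ divides
\[
(1+4T+4T^2)^5(1+3T+4T^2)^{10}(1+4T^2)^{11}.
\]

\subsection{A criterion for complete decomposability}\label{sec:crit}

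At $(a,b,c)=(5,10,11)$, the right sides of (\ref{eq:even}) take the values
\[
N_2^*=N_4^*=N_6^*=N_8^*=55,\qquad N_{10}^*=775.
\]
We now drop the assumption on the Jacobian and show that these counts force it. The idea of recovering
Frobenius eigenvalues from a case of equality goes back to Serre's explicit formula method; compare the
example of the Ree curve in \cite[Section 2.1]{DE}.

\medskip\noindent
\textbf{Claim.} A curve of genus $26$ over $\F_2$ with $N_2\ge55$ and $N_{10}\ge775$ has completely
decomposable Jacobian.

\medskip
Such a curve has $N_n\ge N_n^*$ for $n=2,4,6,8,10$, because $N_n\ge N_2$ for even $n$. Let
\[
p(t)=t(t^2-1)(t^2-4)=s_5+5s_3+14s_1.
\]
(The last expression is monic of degree five and vanishes at $0,\pm1,\pm2$ by the table.)
Since $s_ks_l=s_{k+l}+2^l s_{k-l}$ for $k\ge l$, squaring gives
\[
p^2=\lambda_0s_0+\lambda_2s_2+\dots+\lambda_{10}s_{10},\qquad\text{with all }\lambda_n\ge0.
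\]
Let $t_1^*,\dots,t_{26}^*$ be the list of five $0$'s, ten $1$'s and eleven $2$'s. These numbers are roots
of $p$, and inserted in (\ref{eq:N}) they give the values $N_n^*$. Sum $p^2$ over the traces of the curve
and subtract the sum over this list. The constant terms cancel, as both lists have $26$ entries, and
\[
\sum_{i=1}^{26}p(t_i)^2=\sum_{i=1}^{26}\bigl(p(t_i)^2-p(t_i^*)^2\bigr)
=\sum_{n=2,4,\dots,10}\lambda_n\,(N_n^*-N_n)\le0.
\]
The $t_i$ are real, so each of them is a root of $p$. This proves the claim.

\section{Points on the modular curve $X(11)$}\label{sec:X11}

It remains to find a curve that satisfies the hypotheses of the claim. Consider the elliptic curves
\[
E:\ y^2+y=x^3\quad(j=0,\ t=0),\qquad E':\ y^2+xy=x^3+1\quad(j=1,\ t=-1)
\]
over $\F_2$. Let $X$ be the twist of $X(11)$ by the Galois module $E[11]$. This is the model over $\F_2$
that is used in \cite[Section 4]{EHR}. We need only two textbook facts, and neither concerns the
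Jacobian of $X$.

\medskip\noindent
\textbf{Fact 1} (the moduli description; \cite{Igusa}, \cite[Chapters 4 and 10]{KM}).
The curve $X$ has genus $26$ and $60$ cusps. Its other points over $\overline{\F}_2$ correspond, compatibly
with the Galois action, to the isomorphism classes of pairs $(A,\varphi)$, where $A$ is an elliptic curve
over $\overline{\F}_2$ and $\varphi:E[11]\to A[11]$ is an isomorphism that preserves the Weil pairing.
Over a field where all points of $E[11]$ are rational, $X$ is the usual curve of full level $11$, and all
its cusps are rational.

\medskip\noindent
\textbf{Fact 2} (\cite[Theorem III.10.1]{Sil}).
An elliptic curve over $\overline{\F}_2$ has $24$ automorphisms if $j=0$, and $2$ otherwise.

\medskip
For a given $A$ there are $|SL(2,11)|=1320$ choices of $\varphi$. Two of them define the same point only
if they differ by an automorphism of $A$. So $X$ has at least $1320/24=55$ points $(E,\varphi)$ and at least
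$1320/2=660$ points $(E',\varphi)$. If $A$ is defined over $\F_2$, with Frobenius endomorphism $F_A$, then
the $2^n$-th power map acts on these points by
\[
(A,\varphi)\longmapsto(A,\,F_A^{\,n}\circ\varphi\circ F_E^{-n}).
\]

On $E[11]$ we have $F_E^2=-2$. A scalar commutes with every $\varphi$, so all points $(E,\varphi)$ are
rational over $\F_4$, and
\[
N_2\ge55.
\]
This step is the familiar argument for supersingular points \cite{Ihara}, \cite{TVZ}.

Next, $F_E^{10}=(-2)^5=1$ on $E[11]$. On $E'[11]$, the endomorphism $F_{E'}$ is annihilated by
$T^2+T+2\equiv(T-4)(T-6)\pmod{11}$. This polynomial divides $T^{10}-1$ over $\F_{11}$, so also
$F_{E'}^{10}=1$. Hence the points $(E,\varphi)$, the points $(E',\varphi)$ and the cusps are all rational
over $\F_{2^{10}}$, and
\[
N_{10}\ge55+660+60=775.
\]
By the claim, the Jacobian of $X$ is completely decomposable over $\F_2$. The proof of the theorem is
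complete.

\section{An interval that contains a Frobenius angle}\label{sec:angle}

Now take a curve over any finite field $\F_q$, with $N_n$ points over $\F_{q^n}$. Put $r=\sqrt q$, and write
its Frobenius eigenvalues as $r\exp(\pm i\theta_k)$, with $\theta_k\in[0,\pi]$. Let $m\ge2$ be an integer.
The second result of \cite{DE} states that if $N_1>r^m+1$, then some $\theta_k$ lies in $(\pi/m,3\pi/m)$.
We keep the reduction and, up to a scalar, the cosine polynomial of \cite{DE}. A telescoping sum replaces
their computation with Gaussian polynomials.

Let $u_1,\dots,u_{m-1}$ be nonnegative and not all zero, with $u_n=u_{m-n}$, and put
$f(\theta)=\sum u_n\cos n\theta$. We have $2\sum_k\cos n\theta_k=r^n+r^{-n}-r^{-n}N_n$, and by symmetry
$\sum u_nr^n=\sum u_nr^{m-n}$. Since $N_n\ge N_1>r^m+1$, it follows that
\[
2\sum_{k=1}^g f(\theta_k)=\sum_{n=1}^{m-1}u_nr^{-n}(r^m+1-N_n)<0.
\]
It therefore suffices to choose the $u_n$ so that $f\ge0$ on $[0,\pi]\setminus(\pi/m,3\pi/m)$.
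For $m=2$ take $f=\cos\theta$. For $m=3$ take $f=\cos\theta+\cos2\theta=(1+\cos\theta)(2\cos\theta-1)$.

Let $m\ge4$ and $\gamma=\pi/m$. For $\beta=\gamma$ or $\beta=3\gamma$, the sequence
$v_n=\sin n\beta/\sin\beta$ satisfies $v_0=0$, $v_1=1$, $v_{m-n}=v_n$ and
$v_{n-1}+v_{n+1}=2v_n\cos\beta$. As $\cos n\theta$ satisfies the same recurrence with $\theta$ in place of
$\beta$, only the end terms survive in
\begin{equation}\label{eq:tel}
2(\cos\theta-\cos\beta)\sum_{n=1}^{m-1}v_n\cos n\theta=1+\cos m\theta.
\end{equation}
Take for $u_n$ the difference of the two sequences,
\[
u_n=\frac{\sin n\gamma}{\sin\gamma}-\frac{\sin3n\gamma}{\sin3\gamma}
=\frac{4\sin n\gamma\,(\sin^2n\gamma-\sin^2\gamma)}{\sin3\gamma}.
\]
Then $u_n=u_{m-n}\ge0$ for $1\le n\le m-1$, and $u_2>0$. By (\ref{eq:tel}),
\[
f(\theta)=\frac{(1+\cos m\theta)(\cos\gamma-\cos3\gamma)}{2(\cos\theta-\cos\gamma)(\cos\theta-\cos3\gamma)}.
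\]
This is nonnegative on $[0,\gamma)\cup(3\gamma,\pi]$, and by continuity also at $\gamma$ and $3\gamma$.

\section{Conclusion}

The bounds $N\le6$ and $g\le26$ of Duursma and Enjalbert follow by substitution from five inclusions of
finite fields. The same table that gives the bounds predicts the point counts of an extremal curve of
genus $26$, and a sum of squares shows that any curve of that genus which reaches these counts has
completely decomposable Jacobian. For $X(11)$ the required points can be read off from the moduli
description, so that the splitting of its Jacobian over $\F_2$ comes out of the proof and need not be quoted.

\end{document}
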